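\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}^n}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

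\title[A degree for viscosity solutions]{A degree theory for viscosity solutions of degenerate elliptic equations with nonlinear oblique boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an integer-valued degree for continuous viscosity solutions of fully nonlinear degenerate elliptic equations with nonlinear oblique boundary conditions, and prove that it is unique. No continuity of the operators and no comparison principle is assumed. Apart from monotonicity and local boundedness, the only hypotheses are sign conditions for large gradients. They admit Isaacs equations in Lipschitz domains and Hessian equations in $C^1$ domains, with quadratic growth in the gradient. The exponent $2$ is optimal. The degree of Li, Liu and Nguyen is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}

A degree turns a priori estimates into existence and multiplicity theorems. For second order fully nonlinear elliptic operators, Li \cite{Li} constructed one under Dirichlet conditions, and Li, Liu and Nguyen \cite{LLN} under nonlinear oblique conditions:
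\begin{equation}\label{eq:intro}
f(x,u,Du,D^2u)=0\ \text{ in }\Omega,\qquad g(x,u,Du)=0\ \text{ on }\pO .
\end{equation}
In \cite{LLN} the domain is smooth, $f\in C^{3,\alpha}$ and $g\in C^{4,\alpha}$. The degree is defined on bounded open subsets of $C^{4,\alpha}(\bO)$ on which the problem is uniformly elliptic and uniformly oblique. The degrees of Skrypnik \cite{Sk} and those for Fredholm maps \cite{FP,FPR,BCF} apply to other elliptic boundary value problems as well, but they too count classical or strong solutions.

Such solutions are often out of reach. Uniformly elliptic equations without concavity have nonclassical solutions \cite{NV}. In the fully nonlinear Yamabe problem with boundary, one of the motivations of \cite{LLN}, $C^2$ estimates fail when the prescribed mean curvature is negative \cite{LN}. For viscosity solutions one usually takes the Leray--Schauder degree of a solution operator, as in \cite{BEQ,NS}. This requires an auxiliary problem to be uniquely solvable (hypothesis $(H_1)$ of \cite{NS}), and uniqueness can fail even for linear uniformly elliptic equations with measurable coefficients \cite{Na}.

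Our goal is a degree on bounded open subsets of $C(\bO)$ which counts viscosity solutions of \eqref{eq:intro}, and which requires neither a linearization nor uniqueness for the given operators. A $C^0$ bound is then the only a priori estimate needed in a continuation argument. One might hope for such a degree for all degenerate elliptic oblique problems. We show that this is impossible, already for the Laplacian with a gradient term of any order $m>2$.

The construction uses only the signs of $f$ and $g$. We merge them into one Lipschitz function $H$ and solve $w=RH(u,x,Dw,D^2w)$ in all of $\RR^n$, where $R$ is a large constant. The fixed points of $u\mapsto w$ turn out to approximate solutions of \eqref{eq:intro}. Defining a degree by approximation is familiar from multivalued maps \cite{CL}, and replacing a boundary condition by an exterior drift is familiar from reflected diffusions \cite{LS}. We need two equicontinuity estimates. The first combines a theorem of Imbert and Silvestre \cite{IS} with a boundary barrier, in the manner of \cite{LT,LZ,BKO}. The second concerns Hessian equations, for which gradient estimates with smooth data can be found in \cite{JT}. It uses the method of Ishii and Lions \cite{IL} and coupling by reflection \cite{LR}.

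The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:def}--\ref{sec:thm3}. Section \ref{sec:app} contains applications and the counterexamples. Known facts are gathered in the Appendix.

\section{Statement of the main results}\label{sec:main}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain and let $d(x)=\dist(x,\pO)$. For $x\in\pO$ let $N(x)$ be the outer normal cone of Clarke (see the Appendix). If $\pO$ is $C^1$, this is the ray spanned by the outer unit normal $\gamma(x)$. Fix a continuous field $\beta$ on $\pO$ with $|\beta|\le1$ and $\beta(x)\cdot\nu>0$ for $\nu\in N(x)\setminus\{0\}$. We write $\|\cdot\|$ for the norm of $C(\bO)$ and $\Sn$ for the symmetric $n\times n$ matrices. The space $C^2(\bO)$ consists of restrictions of functions in $C^2(\RR^n)$.

We consider the operators
\[
F[u](x)=f(u,x,Du(x),D^2u(x)),\qquad G[u](x)=g(u,x,Du(x)),
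\]
where $f:C(\bO)\times\bO\times\RR^n\times\Sn\to\RR$ and $g:C(\bO)\times\pO\times\RR^n\to\RR$ are locally bounded. Their first argument is a function $v$. They are called \emph{local} if they depend on $v$ only through $z=v(x)$, as in \eqref{eq:intro}. Upper and lower semicontinuous envelopes, taken in all variables, are denoted by $f^*$ and $f_*$.

A \emph{zero} of $(F,G)$ is a viscosity solution $u\in C(\bO)$ in the usual sense \cite[Section 7]{CIL}. That is, let $\phi\in C^2$, $p=D\phi(x)$ and $r=D^2\phi(x)$. If $u-\phi$ has a local maximum at $x$ relative to $\bO$, then
\begin{equation}\label{eq:sub}
f^*(u,x,p,r)\ge0,\quad\text{or}\quad x\in\pO\ \text{ and }\ g_*(u,x,p)\le0 .
\end{equation}
If it has a local minimum, then
\begin{equation}\label{eq:super}
f_*(u,x,p,r)\le0,\quad\text{or}\quad x\in\pO\ \text{ and }\ g^*(u,x,p)\ge0 .
\end{equation}

Call a matrix $r$ with $|r|=1$ a \emph{positive direction at} $x_0\in\bO$ if $f_*(v_k,x_k,p_k,r_k)>0$ for large $k$ whenever
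\begin{equation}\label{eq:seq}
v_k\text{ is bounded},\quad x_k\to x_0,\quad |p_k|\to\infty,\quad \frac{|r_k|}{|p_k|^2}\to\infty,\quad \frac{r_k}{|r_k|}\to r .
\end{equation}
\emph{Negative directions} are defined in the same way by $f^*<0$.

\begin{definition}
The pair $(F,G)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $f$ is nondecreasing in $r$. The functions $g^*$ and $g_*$ do not decrease when an element of $N(x)$ is added to $p$.
\item[(A2)] If $v_k$ is bounded, $x_k\to x_0$ in $\pO$, $|p_k|\to\infty$ and $p_k/|p_k|\to\nu\in N(x_0)$, then $g_*(v_k,x_k,p_k)>0>g^*(v_k,x_k,-p_k)$ for large $k$.
\item[(A3)] At each $x_0\in\bO$ one of two alternatives holds.
\begin{enumerate}
\item[(U)] Every direction $r\ge0$ is positive and every direction $r\le0$ is negative.
\item[(H)] There is an open convex cone $\Gamma\subsetneq\Sn$ such that directions in $\Gamma$ are positive and directions outside $\overline\Gamma$ are negative. It contains the positive definite matrices and is invariant under $r\mapsto Q^TrQ$ for $Q$ in the orthogonal group of some inner product. If $x_0\in\pO$, then $\pO$ is $C^1$ near $x_0$.
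\end{enumerate}
\end{enumerate}
The pair is \emph{of type} (U) if (U) holds at every point.
\end{definition}

By (A1), classical solutions are zeros. Condition (U) holds if, for bounded $v$ and large $|p|$, $f$ lies between two Pucci operators up to an error $C|p|^2$. It survives multiplication of $f$ by a positive power of $|p|$. Thus it covers Isaacs operators with bounded coefficients and degenerate operators of $p$-Laplace type. Condition (H) covers the equations $\sigma_k(D^2u+A)=B^k$, $1\le k\le n$, where $A$ and $B\ge0$ are any functions of $(x,u,Du)$ of at most quadratic growth in $Du$. For these one takes
\[
f=\sup\{s:\ r+A-sI\in\Gamma_k,\ \sigma_k(r+A-sI)>B^k\},
\]
with $\Gamma_k$ the G\aa rding cone. In a $C^1$ domain, (A2) holds if, for bounded $v$, $g$ is bounded at $p=0$, uniformly Lipschitz in $p$ and uniformly oblique.

Let $(F_t,G_t)$ be admissible pairs indexed by a compact metric space $\Theta$. They form an \emph{admissible family} if the requirements above also hold with $\zeta=(t,v)$ in place of $v$. Here the envelopes are taken in $t$ as well, $t_k\to t_0$ in (A2) and \eqref{eq:seq}, and the alternative and the cone in (A3) may depend on $(t_0,x_0)$. The zeros $(t,u)$ of the family are defined with these envelopes. For a continuous family they are just the zeros of its members.

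Our model pair is $\cL u=(\Delta u-u,\ \beta\cdot Du+u)$.

\begin{theorem}\label{thm:main}
There is exactly one way to assign an integer $\deg((F,G),\cO,0)$ to each admissible pair $(F,G)$ and each bounded open set $\cO\subset C(\bO)$ with no zero on $\partial\cO$, so that the following hold.
\begin{enumerate}
\item[(p1)] \emph{Additivity.} If $\cO_1,\cO_2$ are disjoint open subsets of $\cO$ whose union contains all zeros in $\cO$, then
\[
\deg((F,G),\cO,0)=\deg((F,G),\cO_1,0)+\deg((F,G),\cO_2,0).
\]
\item[(p2)] \emph{Homotopy invariance.} If $(F_t,G_t)_{t\in[0,1]}$ is an admissible family with no zero in $[0,1]\times\partial\cO$, then $\deg((F_t,G_t),\cO,0)$ does not depend on $t$.
\item[(p3)] \emph{Normalization.} $\deg(\cL,\cO,0)=1$ if $0\in\cO$.
\end{enumerate}
The statement remains true if only continuous pairs and continuous families are considered.
\end{theorem}

Let $\mathcal C$ be the class of continuous maps from $C(\bO)$ into a finite-dimensional subspace of $C^2(\bO)$ which are bounded on bounded sets.

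\begin{corollary}\label{cor:basic}
\begin{enumerate}[(a)]
\item If $\deg((F,G),\cO,0)\ne0$, then $\cO$ contains a zero of $(F,G)$.
\item If $S\in\mathcal C$ has no fixed point on $\partial\cO$, then $\deg(\cL\circ(Id-S),\cO,0)$ equals the Leray--Schauder degree $\deg_{L.S.}(Id-S,\cO,0)$.
\end{enumerate}
\end{corollary}

The operators of \cite{LLN} are elliptic only near their zeros and obey no growth condition. They are nevertheless covered. Let $\pO$ be smooth and let $f(x,z,p,r)\in C^2$ and $g(x,z,p)\in C^3$ be local. Then
\[
\cF=(F,G):C^{2,\alpha}(\bO)\to\mathcal Y:=C^\alpha(\bO)\times C^{1,\alpha}(\pO)
\]
is a $C^1$ map. For a linear elliptic oblique pair $L=(A,B)$, let $m(L)$ be the number of real eigenvalues $\mu>0$ of the problem $Au=\mu u$, $Bu=0$, counted with algebraic multiplicity.

\begin{theorem}\label{thm:classical}
Let $\cK$ be a compact, relatively open subset of $\cF^{-1}(0)$. Assume that $\partial f/\partial r>0$ and $\gamma\cdot\partial g/\partial p>0$ along each $u\in\cK$. Then there are a neighborhood $\cU$ of $\cK$ in $C^{2,\alpha}(\bO)$, an admissible pair $\hat\cF$ equal to $\cF$ on $\cU$, and a bounded open set $\hat\cO\supset\cU$ in $C(\bO)$, such that $\cK$ is the set of zeros of $\hat\cF$ in the closure of $\hat\cO$, and
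\begin{equation}\label{eq:count}
\deg(\hat\cF,\hat\cO,0)=\sum_{u\in\cU,\ \cF[u]=y}(-1)^{m(\cF'(u))}
\end{equation}
for every small regular value $y$ of $\cF|_{\cU}$. If $\cF$ and $\cO\subset C^{4,\alpha}(\bO)$ are as in \cite[Theorem 1]{LLN} and $\cK=\cO\cap\cF^{-1}(0)$, this integer is the degree defined there.
\end{theorem}

The hypotheses at infinity cannot be omitted.

\begin{proposition}\label{prop:sharp}
For suitable smooth domains, no degree with (p1)--(p3) exists after any one of the following changes:
\begin{enumerate}[(i)]
\item $|p_k|^2$ in \eqref{eq:seq} is replaced by $|p_k|^m$, where $m>2$;
\item the cone $\Gamma$ in (H) is not required to be convex;
\item (A2) is dropped.
\end{enumerate}
\end{proposition}

\begin{remark}
Our uniqueness proof uses nonlocal pairs, and we make no uniqueness claim for a degree defined on local pairs alone. We also leave open whether $C^1$ can be weakened to Lipschitz in (H).
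\end{remark}

\section{Definition of the degree}\label{sec:def}

Fix an admissible family, possibly consisting of a single pair. Products carry the sum metric. Since $N$ has closed graph, (A2) and an argument by contradiction give, for each bounded set of $\zeta$, a constant $K\ge1$ such that
\begin{equation}\label{eq:unif}
g_*(\zeta,x,p)>0>g^*(\zeta,x,-p)
\end{equation}
whenever $x,y\in\pO$, $|x-y|\le1/K$, $|p|\ge K$ and $\dist(p,N(y))\le|p|/K$.

For $0<\eps<1$ let $\Sigma^+_\eps$ be the set of all $(\zeta,x,p,r)$, with $x\in\RR^n$, which satisfy (a) or (b):
\begin{enumerate}[(a)]
\item $x\in\bO$, and $f^*\ge0$ at some point within distance $\eps$ of $(\zeta,x,p,r)$;
\item $\dist(x,\RR^n\setminus\Omega)\le\eps$, and $g_*(\zeta',x',p')\le0$ for some $\zeta'$, $x'\in\pO$ and $p'$ with
\[
\dist(\zeta',\zeta)\le\eps,\qquad |x'-x|\le d(x)+\eps,\qquad |p'-p|\le\eps(1+|p|).
\]
\end{enumerate}
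Define $\Sigma_\eps^-$ in the same way with $f_*\le0$ and $g^*\ge0$.

Let $R>1$ and $Z=\Theta\times\{\|v\|\le R\}$. An \emph{$\eps$-regularization} is a Lipschitz function
\[
H:Z\times\RR^n\times\RR^n\times\Sn\to[-1,1]
\]
which is nondecreasing in $r$, equals $-1$ outside $\Sigma_\eps^+$, and equals $1$ outside $\Sigma^-_\eps$. These functions form a convex set, which shrinks as $\eps$ decreases.

\begin{lemma}\label{lem:reg}
For every small $\eps$ there is an $\eps$-regularization with the following properties. For $x\in\pO$ it is independent of $r$ and does not increase when an element of $N(x)$ is added to $p$. Along every sequence as in (A2) with $\zeta_k\in Z$, we have $H(\zeta_k,x_k,\pm p_k)=\mp1$ for large $k$.
\end{lemma}

\begin{proof}
Take $K$ from \eqref{eq:unif} for $\|v\|\le R+1$, and let $\theta=\eps/(17K)$. For $y\in\pO$ set
\begin{gather*}
N_y=\{\nu:\ \dist(\nu,N(y))\le\theta\,\beta(y)\cdot\nu\},\\
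E_y=\{(\zeta,q+\nu):\ \zeta\in Z,\ g^*(\zeta,y,q)\ge0,\ \nu\in N_y\}.
\end{gather*}
Then $N_y$ is a convex cone. For some $\rho_y\in(0,\eps)$ it contains $N(x)$ for all $x\in\pO\cap B_{\rho_y}(y)$.

If $p=q+\nu$ as in the definition of $E_y$, then $|\nu|\le8K(1+|p|)$. Indeed, otherwise $|q|\ge|\nu|/2\ge K$ and $\dist(-q,N(y))\le\theta|\nu|+|p|\le|q|/K$, contrary to \eqref{eq:unif}. Replace $\nu$ by its projection onto $N(y)$. By (A1) we obtain $p'$ with
\begin{equation}\label{eq:proj}
g^*(\zeta,y,p')\ge0,\qquad |p'-p|\le8K\theta(1+|p|).
\end{equation}

Cover $\pO$ by finitely many balls $B_{\rho_{y_j}/2}(y_j)$. The functions $(d(x)+\rho_{y_j}-|x-y_j|)^+$ are bounded and Lipschitz on $\RR^n$, and their sum has a positive lower bound. Dividing by the sum gives a Lipschitz partition of unity $\omega_j$. Put $\chi(x)=\min\{1,\dist(x,\RR^n\setminus\Omega)/\eps\}$ and
\begin{align*}
H_0&=\max\big\{-1,\ 1-\tfrac2\eps\dist\big((\zeta,x,p,r),\{f^*\ge0\}\big)\big\},\\
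H_j&=\min\big\{1,\ -1+\tfrac2\theta\dist\big((\zeta,p),E_{y_j}\big)\big\},\\
H&=\chi H_0+(1-\chi)\textstyle\sum_{j\ge1}\omega_jH_j .
\end{align*}
Where $\chi>0$, the inequality $H_0>-1$ gives (a) for $\Sigma^+_\eps$. The inequality $H_0<1$ gives $f^*<0$, hence (a) for $\Sigma_\eps^-$. Where $(1-\chi)\omega_j>0$, the inequality $H_j>-1$ gives $g^*(\zeta,y_j,p)<0$, hence (b) for $\Sigma_\eps^+$. The inequality $H_j<1$ gives (b) for $\Sigma_\eps^-$ by \eqref{eq:proj}.

The monotonicity properties hold because $\{f^*\ge0\}$ is stable under adding nonnegative matrices and $E_y$ is stable under adding $N_y$. Finally $\chi=0$ on $\pO$, so there $\pm H>-1$ forces (b) for $\Sigma^\pm_\eps$. For small $\eps$ and large $k$, \eqref{eq:unif} excludes this at $(\zeta_k,x_k,\pm p_k)$.
\end{proof}

Let $H$ be any $\eps$-regularization and let $\zeta\in Z$. By Lemma \ref{lem:Rn}, the equation
\begin{equation}\label{eq:w}
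w=R\,H(\zeta,x,Dw,D^2w)\quad\text{in }\RR^n
\end{equation}
has a unique bounded viscosity solution, which is Lipschitz in $(\zeta,x)$. Hence $T_H(\zeta)=w|_{\bO}$ defines a compact map $T_H:Z\to C(\bO)$. It depends continuously on $RH$ in the uniform norm.

Let either $D=\RR^n$ and $|w|\le R$, or $D=\bO$ and $|w|<R$. We call $w\in C(D)$ an \emph{$\eps$-solution for $\zeta$ of height $R$} if, for $\phi\in C^2$, the point $(\zeta,x,D\phi(x),D^2\phi(x))$ lies
\begin{itemize}
\item in $\Sigma_\eps^+$ whenever $w-\phi$ has a local maximum at $x$ and $w(x)>-R$;
\item in $\Sigma_\eps^-$ whenever $w-\phi$ has a local minimum at $x$ and $w(x)<R$.
\end{itemize}
The solution of \eqref{eq:w} is an $\eps$-solution. So is $u$, for every $\eps$, if $\zeta=(t,u)$ is a zero with $\|u\|<R$. The next theorem is proved in Section \ref{sec:thm3}, from the estimates of Section \ref{sec:est}.

\begin{theorem}\label{thm:compact}
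\begin{enumerate}[(i)]
\item Every bounded sequence of zeros of an admissible family has a subsequence converging to a zero.
\item Let the family be of type (U). Let $\eps_k\to0$, $R_k\to R$, let $\zeta_k$ be bounded, and let $w_k$ be an $\eps_k$-solution for $\zeta_k$ of height $R_k$. Then a subsequence of $w_k$ converges uniformly on $\bO$ to some $w$. If moreover $\zeta_k\to\zeta$, then $w$ satisfies \eqref{eq:sub} where $w>-R$ and \eqref{eq:super} where $w<R$, with $\zeta$ as the first argument of $f$ and $g$.
\end{enumerate}
\end{theorem}

For a family of type (U), part (ii) has the following consequence.
\begin{enumerate}
\item[$(*)$] Let $E\subset\Theta\times\{\|v\|\le R-1\}$ be closed and free of zeros, and let $R'\ge R$. For small $\eps$ there is no $\zeta=(t,u)\in E$ such that $u$ is the restriction to $\bO$ of an $\eps$-solution for $\zeta$ with height in $[R,R']$.
\end{enumerate}

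To reduce to type (U) we use a standard deformation (cf.\ \cite{LiLi}):
\[
f^s(\zeta,x,p,r)=f(\zeta,x,p,r+s(\tr r)I),\qquad 0\le s\le1 .
\]
With $s$ as an additional parameter, $(F^s,G)$ is an admissible family. Indeed, the substitution is a homeomorphism in $(s,r)$, so it commutes with taking envelopes. At $s_0=0$ the limiting direction in \eqref{eq:seq} is unchanged. At $s_0>0$ a semidefinite direction becomes definite. Under either alternative, positive definite directions are positive and negative definite ones are negative. So (U) holds at $s_0>0$.

\begin{definition}\label{def:deg}
Let $(F,G)$ and $\cO$ be as in Theorem \ref{thm:main}, with $\cO\subset\{\|v\|\le R-1\}$. If $(F,G)$ is of type (U), set
\[
\deg((F,G),\cO,0)=\deg_{L.S.}(Id-T_H,\cO,0),
\]
where $H$ is an $\eps$-regularization and $\eps$ is small. In general, set $\deg((F,G),\cO,0)=\deg((F^s,G),\cO,0)$ for small $s>0$.
\end{definition}

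By $(*)$ with $E=\partial\cO$, the first expression is defined. It does not change along a segment of regularizations, or when the factor $R$ in \eqref{eq:w} is increased. Hence it is independent of $H$, $\eps$ and $R$. The second part of the definition is justified in Section \ref{sec:thm1}.

\section{Some boundary estimates}\label{sec:est}

In this section $\zeta_k=(t_k,v_k)$, where $t_k\to t_0$ and $v_k$ is bounded. We study a point $x_0\in\bO$, which we take to be the origin.

\begin{lemma}\label{lem:U}
Assume (U) at $(t_0,x_0)$. Let $\eps_k\to0$ and let $w_k\in C(D)$ be $\eps_k$-solutions for $\zeta_k$ of height at most $R$. Then for every $\eta>0$ there is $\rho>0$ such that $\osc_{D\cap B_\rho}w_k\le\eta$ for large $k$.
\end{lemma}

\begin{proof}
\underline{Step 1.} By (U) there is $K_0$ such that $f^*<0$ whenever $(t,x)$ is within $1/K_0$ of $(t_0,x_0)$, $\|v\|\le1+\sup\|v_k\|$, $|p|\ge K_0$ and $\tr r^-\ge K_0(\tr r^++|p|^2)$. Otherwise there would be a sequence \eqref{eq:seq} with direction $r\le0$ along which $f^*\ge0$. The symmetric statement holds for $f_*$.

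Combine this with \eqref{eq:unif} and take $K$ large. Write
\[
\cM^+(r)=K\tr r^+-\tr r^-,\qquad \cM^-(r)=-\cM^+(-r).
\]
Let $k$ be large and suppose that $w_k-\phi$ has a local maximum at $x\in D\cap B_{1/K}$, with $p=D\phi(x)$ and $|p|\ge K$. Then $\cM^+(D^2\phi(x))\ge-K|p|^2$, unless
\begin{equation}\label{eq:exc}
x_0\in\pO,\qquad\dist(x,\RR^n\setminus\Omega)\le\eps_k\quad\text{and}\quad\dist(p,N(x_0))>|p|/K .
\end{equation}
The restriction on $w_k(x)$ in the definition of an $\eps$-solution plays no role here. If $w_k(x)$ equals minus the height, then $x$ is a minimum point of $w_k$ in $\RR^n$, and $p=0$. The same statement holds for $-w_k$.

\smallskip
\underline{Step 2.} We fix some sets. If $x_0\in\Omega$, let $\Lambda=1$, $E=\overline B_1$ and $U=B_2$.

If $x_0\in\pO$, write $\Omega=\{x_n>\varphi(x')\}$ near $0$. Let $\theta=1/(2K)$ and $\sigma_0(x')=\max_{q\in\partial\varphi(0)}q\cdot x'$. Near $0$, the open convex cone $C_0=\{x_n>\sigma_0(x')+\theta|x'|\}$ is contained in $\Omega$. Let $\sigma$ be a mollification, with an even kernel, of the convex function $\sigma_0+2\theta|x'|$. Put $h=x_n-\sigma(x')+a$, with the constant $a$ chosen so that $h\ge1$ in $B_1$. Then $D^2h$ is bounded and
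\begin{equation}\label{eq:h}
|Dh|\ge1,\qquad \dist(-Dh,N(0))\le2\theta\le|Dh|/K .
\end{equation}
Since $\sigma\ge\sigma_0+2\theta|x'|$, the set $\{h\ge0\}\setminus C_0$ lies in some ball $B_\Lambda$, $\Lambda>1$. Let $E=\{h\ge0\}\cap\partial B_\Lambda$, and choose a domain $U$ with $E\subset U\Subset C_0\cap B_{2\Lambda}$.

In both cases let $B\subset U$ be the ball given by Lemma \ref{lem:IS}.

\smallskip
\underline{Step 3.} Let $\rho$ be small, and let $k$ be large depending on $\rho$. The constants $c_i>0$ below depend on $\eta$ but not on $\rho$ or $k$. Suppose that $\osc_{D\cap B_{2\Lambda\rho}}w_k>\eta$. After replacing $w_k$ by $-w_k$ if necessary, we have $w_k\le M-\eta/2$ on at least half of $\rho B$, where $M=\sup_{D\cap B_{2\Lambda\rho}}w_k$. Then
\[
V(x)=e^{KM}-e^{Kw_k(\rho x)}
\]
is nonnegative on $(D/\rho)\cap B_{2\Lambda}$, and $V\ge c_1$ on half of $B$.

Note that $\cM^+(r+Kp\otimes p)\ge\cM^+(r)+K|p|^2$. So Step 1 gives $\cM^-(D^2\phi)\le0$ at each local minimum point $x$ of $V-\phi$ with $|D\phi|\ge\rho K^2e^{KR}$, unless \eqref{eq:exc} holds for the point $\rho x$ and the vector $-D\phi$. For large $k$ this exception does not occur in $U$. Lemma \ref{lem:IS} gives $V\ge c_2$ on $E$.

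If $x_0\in\pO$, let $\phi=c_3(e^{Ah}-1)$. Choose $A$ so large that $\cM^-(D^2\phi)>0$, and then $c_3$ so small that $\phi\le c_2$ in $\overline B_\Lambda$. A negative minimum of $V-\phi$ over $(D/\rho)\cap\overline B_\Lambda$ cannot lie on $\partial B_\Lambda$. It cannot lie in $B_\Lambda$ either, because $|D\phi|\ge c_3A\ge\rho K^2e^{KR}$ and \eqref{eq:h} excludes \eqref{eq:exc}. Hence $V\ge\phi$.

In both cases $V\ge c_4$ on $(D/\rho)\cap B_1$, and therefore
\[
\osc_{D\cap B_\rho}w_k\le\osc_{D\cap B_{2\Lambda\rho}}w_k-c_5 .
\]
This can happen at no more than $2R/c_5$ consecutive scales, which proves the lemma.
\end{proof}

Under (H) the operator may be degenerate at the matrix $Dh\otimes Dh$, so the barrier above need not be a subsolution. We compare the solution with itself instead.

\begin{lemma}\label{lem:H}
Assume (H) at $(t_0,x_0)$, and let $(t_k,u_k)$ be zeros with $\|u_k\|\le R$. Then $u_k(x_k)-u_k(y_k)\to0$ whenever $x_k,y_k\to x_0$ in $\bO$.
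\end{lemma}

\begin{proof}
After a linear change of variables, $\Gamma$ is $O(n)$-invariant. We pass to subsequences freely. Call $(x_k,y_k)$ a \emph{jump} if $x_k,y_k\to x_0$ and $\liminf(u_k(x_k)-u_k(y_k))>0$. Suppose that a jump exists.

\smallskip
\underline{Step 1: the test function.} There are two cases.

\emph{Case 1: $d(y_k)/|x_k-y_k|\to\infty$ for some jump.} We work with this jump, and set $\ell(z)=|z|$, $b\equiv0$ and $\psi(x,y)=\log|x-y|$.

\emph{Case 2: this ratio is bounded for every jump.} Then $x_0\in\pO$. After a rotation, $\Omega=\{x_n>\varphi(x')\}$ near $0$, with $\varphi\in C^1$ and $D\varphi(0)=0$. Take $K$ from \eqref{eq:unif} and let $\theta=1/(4K)$. Choose $\ell$ positive, smooth and homogeneous of degree one on $\RR^n\setminus\{0\}$, with $\ell(z)=\theta|z|-z_n$ when $z_n\le\theta|z|/2$. Let $A=4K\sup|D\ell|$ and $b(h)=-Ae^h$. Let $\varphi_s$ be the mollification of $\varphi$ at scale $s$, and set
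\[
\psi(x,y)=\log\ell(x-y)+b\Big(\frac{y_n-\varphi_{\ell(x-y)}(y')}{\ell(x-y)}\Big).
\]
As $(y',s)\to0$ we have
\begin{equation}\label{eq:moll}
\varphi_s-\varphi=o(s),\qquad D_{(y',s)}\varphi_s=o(1),\qquad D^2_{(y',s)}\varphi_s=o(1/s).
\end{equation}

In both cases $\psi\le\log\ell(x-y)$, and we may assume $u_k(x_k)-u_k(y_k)\ge3\eta>0$. Choose $\delta_k\to0$ with $\tau_k:=\ell(x_k-y_k)/\delta_k\to0$, and with $\delta_k<d(y_k)$ in Case 1. Put
\[
\alpha_k=|\log\tau_k|^{-1/2},\qquad \Phi_k(x,y)=\eta\Big(\frac{e^{\psi(x,y)}}{\tau_k\delta_k}\Big)^{\alpha_k},\qquad\Phi_k(x,x)=0 .
\]
Let $(\bar x_k,\bar y_k)$ maximize
\[
u_k(x)-u_k(y)-\Phi_k(x,y)-2R\delta_k^{-2}\big(|x-y_k|^2+|y-y_k|^2\big)
\]
over $x,y\in\bO\cap\overline B_{\delta_k}(y_k)$. The value at $(x_k,y_k)$ exceeds $\eta$ for large $k$. So $\bar x_k$ and $\bar y_k$ are distinct points of the open ball, and they form a jump.

\smallskip
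\underline{Step 2: rescaling.} Let $\ell_k=\ell(\bar x_k-\bar y_k)$ and $z=\lim(\bar x_k-\bar y_k)/\ell_k$, so that $\ell(z)=1$. In Case 1 put $h=0$. In Case 2 put $h=\lim(\bar y_{k,n}-\varphi(\bar y_k'))/\ell_k$, which is finite by the definition of that case. In Case 2 we have $h\ge0$, with equality if $\bar y_k\in\pO$, and $h+z_n\ge0$, with equality if $\bar x_k\in\pO$.

By \eqref{eq:moll}, the functions $\psi(\bar y_k+\ell_kx,\bar y_k+\ell_ky)-\log\ell_k$ converge in $C^2$ near $(z,0)$ to
\[
\psi_\infty(x,y)=\log\ell(x-y)+b\Big(\frac{h+y_n}{\ell(x-y)}\Big).
\]
In particular
\[
\Phi_k(\bar x_k,\bar y_k)=(1+o(1))\,\eta\,\big(\ell_k/(\tau_k\delta_k)\big)^{\alpha_k}.
\]
This is at most $2R$, so $\ell_k/\delta_k\le\tau_kC^{1/\alpha_k}\le\tau_k^{1/2}$ for large $k$. Hence $\mu_k:=\alpha_k\Phi_k(\bar x_k,\bar y_k)$ satisfies
\begin{equation}\label{eq:mu}
\mu_k\to0,\qquad \frac{\mu_k\delta_k}{\ell_k}\ge\frac\eta2\,\alpha_k\Big(\frac{\ell_k}{\delta_k}\Big)^{\alpha_k-1}\ge\frac\eta2\,\alpha_k\tau_k^{-1/4}\to\infty .
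\end{equation}

Let $(p,-q)$ and $\cB$ be the gradient and the Hessian of $\psi_\infty$ at $(z,0)$. We regard $\cB$ as a quadratic form $\cB(\xi,\xi')$ on $\RR^n\times\RR^n$. By \eqref{eq:mu} the quadratic penalty is negligible. Thus, at the maximum point, the full test function has gradient and Hessian
\[
(p_k,-q_k)=\frac{\mu_k}{\ell_k}\big((p,-q)+o(1)\big)\qquad\text{and}\qquad\frac{\mu_k}{\ell_k^2}\big(\cB+o(1)\big).
\]
A computation gives
\begin{gather*}
p=(1-hb'(h))D\ell(z),\qquad q=p-b'(h)e_n,\\
\cB(z,0)=-1+2hb'(h)+h^2b''(h)<0,\qquad \cB(\xi,\xi)=b''(h)\xi_n^2 .
\end{gather*}
We have $p\cdot z\ge1$ and $q\cdot z=1-b'(h)(h+z_n)\ge1$. By \eqref{eq:mu},
\begin{equation}\label{eq:pq}
|p_k|,|q_k|\to\infty,\qquad |p_k|^2+|q_k|^2=o(\mu_k/\ell_k^2).
\end{equation}

If $\bar x_k\in\pO$, then $z_n\le0$, so $p$ is a positive multiple of $-e_n+\theta z/|z|$. Then \eqref{eq:unif} gives $g_*>0$ at $(\bar x_k,p_k)$. If $\bar y_k\in\pO$, then $q=D\ell(z)+Ae_n$, and \eqref{eq:unif} gives $g^*<0$ at $(\bar y_k,q_k)$. So at both points it is the inequality for $f$ in \eqref{eq:sub}, \eqref{eq:super} that holds.

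\smallskip
\underline{Step 3: the matrix inequality.} Fix $\kappa>0$ and apply \eqref{eq:CI} with parameter $\kappa\ell_k^2/\mu_k$. We obtain matrices $X_k,Y_k$ with $f^*\ge0$ at $(\bar x_k,p_k,X_k)$ and $f_*\le0$ at $(\bar y_k,q_k,Y_k)$. After multiplication by $\ell_k^2/\mu_k$ they are bounded, and their limits satisfy
\[
X\xi\cdot\xi-Y\xi'\cdot\xi'\le\cB(\xi,\xi')+\kappa|\cB|^2(|\xi|^2+|\xi'|^2).
\]
We claim that $X\in\overline\Gamma$ and $Y\notin\Gamma$. If $X\notin\overline\Gamma$, then $X\ne0$. By \eqref{eq:pq}, $(p_k,X_k)$ then satisfies \eqref{eq:seq} with a negative direction, which is impossible. The argument for $Y$ is the same.

Separate $Y$ from $\Gamma$. This gives $a\ne0$ with $\tr(aY)\le0\le\tr(ar)$ for all $r\in\overline\Gamma$. Then $a\ge0$, and we normalize $\tr a=1$. Let $\sigma_1,\dots,\sigma_n$ be the columns of $a^{1/2}$. For $Q\in O(n)$ we have $Q^TXQ\in\overline\Gamma$, so
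\[
0\le\tr(aQ^TXQ)-\tr(aY)\le\sum_i\cB(Q\sigma_i,\sigma_i)+2\kappa|\cB|^2 .
\]
Letting $\kappa\to0$, we find $a\ge0$ of trace one such that
\begin{equation}\label{eq:couple}
\sum_i\cB(Q\sigma_i,\sigma_i)\ge0\qquad\text{for all }Q\in O(n).
\end{equation}

In Case 2 take $Q=I$. Since $b''<0$, this gives $\sigma_i\cdot e_n=0$ for all $i$. Thus in both cases $\psi_\infty$ is invariant under translations along $(\sigma_i,\sigma_i)$, and $\cB(Q\sigma_i,\sigma_i)=\cB(Q\sigma_i-\sigma_i,0)$. Choose a unit vector $\xi$ close to $z/|z|$ with $a\xi\ne0$ and $\cB(\xi,0)<0$. For the reflection $Q=I-2\xi\otimes\xi$, the sum in \eqref{eq:couple} equals $4(a\xi\cdot\xi)\,\cB(\xi,0)<0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm1}

\subsection*{Existence}
Consider first pairs and families of type (U). Property (p1) follows from $(*)$ with $E=\overline\cO\setminus(\cO_1\cup\cO_2)$ and the additivity of the Leray--Schauder degree.

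For (p2), let $H$ be an $\eps$-regularization of the family. By $(*)$, $\deg_{L.S.}(Id-T_H(t,\cdot),\cO,0)$ is independent of $t$ for small $\eps$. Fix $t$ and let $H'$ be an $\eps$-regularization of the single pair $(F_t,G_t)$. The sets $\Sigma^\pm_\eps$ of this pair lie in the sections at $t$ of those of the family. So every convex combination of $H(t,\cdot)$ and $H'$ produces $\eps$-solutions for the family. By $(*)$, the two Leray--Schauder degrees agree.

For (p3), it suffices to show that $v\ne\lambda T_H(v)$ for $v\in\partial\cO$, $\lambda\in[0,1]$ and small $\eps$. Otherwise Theorem \ref{thm:compact}(ii) gives a limit $v=\lambda w\in\partial\cO$, so that $\lambda>0$ and $w\ne0$. Suppose that $w$ has a positive maximum at $x$. With a constant test function, \eqref{eq:sub} gives $v(x)\le0$ under either alternative, which is false. A negative minimum is excluded in the same way.

Now take any admissible family with no zero on $\partial\cO$. By Theorem \ref{thm:compact}(i) there is $s_0>0$ such that $(F_t^s,G_t)$ has no zero on $\partial\cO$ for $s\le s_0$. By what we have proved, its degree is independent of $t$ and of $s\in(0,s_0]$. For type (U) the value $s=0$ may be included. So Definition \ref{def:deg} is consistent and (p2) holds. The same argument, applied to $\overline\cO\setminus(\cO_1\cup\cO_2)$, gives (p1).

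\subsection*{Uniqueness}
Let $\deg'$ satisfy (p1)--(p3).

\smallskip
\underline{Step 1.} For $S\in\mathcal C$, the zeros of $\cL\circ(Id-S)$ are the fixed points of $S$. To see this, use $Su$ as a test function at a nonzero extremum of $u-Su$.

Every compact map $T:\overline\cO\to C(\bO)$ is a uniform limit on $\overline\cO$ of maps $S\in\mathcal C$. If $T$ has no fixed point on $\partial\cO$, then by (p2) the number $\deg'(\cL\circ(Id-S),\cO,0)$ is the same for all $S$ close to $T$. As a function of $(Id-T,\cO)$, this number is additive and homotopy invariant, and it equals $1$ for the identity when $0\in\cO$. By the theorem of Amann and Weiss \cite{AW}, these three properties characterize the Leray--Schauder degree. Hence
\begin{equation}\label{eq:LS}
\deg'(\cL\circ(Id-S),\cO,0)=\deg_{L.S.}(Id-S,\cO,0).
\end{equation}

\underline{Step 2.} Let $(F,G)$ be admissible with no zero on $\partial\cO$. By the homotopy $F^s$ we may assume that it is of type (U). Take $R$ as in Definition \ref{def:deg} and $H$ from Lemma \ref{lem:reg}, with $\eps$ small. Let $L$ be the Lipschitz constant of $RH$. Let $\chi(p)\in[0,1]$ be continuous, compactly supported and equal to $1$ for $|p|\le L+1$. Let $\bar v$ be the truncation of $v$ at the levels $\pm(R-1)$. Define
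\[
f_1=\chi(p)\big(RH(\bar v,x,p,r)-\bar v(x)\big)+(1-\chi(p))f,\qquad g_1=\bar v(x)-RH(\bar v,x,p).
\]
By Lemma \ref{lem:reg}, the segment from $(f,g)$ to $(f_1,g_1)$ is an admissible family of type (U).

Let $u\in\overline\cO$, $x\in\bO$ and $(u,x,p,r)\notin\Sigma_\eps^+$. Then $f^*<0$ and $RH-u(x)<0$, and also $g_*>0$ if $x\in\pO$. So \eqref{eq:sub} fails at this point along the whole segment. The same applies to $\Sigma_\eps^-$ and \eqref{eq:super}. Thus every zero of the segment in $\overline\cO$ is an $\eps$-solution for the original pair. By $(*)$, none lies on $\partial\cO$.

\smallskip
\underline{Step 3.} Let $\delta=\inf_{\partial\cO}\|u-T_H(u)\|>0$, and choose $S\in\mathcal C$ within $\delta/2$ of $T_H$ on $\overline\cO$. Let $\vartheta$ be continuous, odd, nondecreasing and unbounded, and let it vanish on $[0,L+\sup_{v\in\overline\cO}\|DSv\|]$. Define
\[
f_2=Sv(x)-v(x)+\vartheta(|p|)\tr r,\qquad g_2=v(x)-Sv(x)+\vartheta(\beta(x)\cdot p).
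\]
The segments from $(f_1,g_1)$ to $(f_2,g_2)$, and from there to $\cL\circ(Id-S)$, are admissible of type (U). We show that no $u\in\partial\cO$ is a zero of either.

Let $w$ solve \eqref{eq:w} with $\zeta=u$, so that $w$ is $L$-Lipschitz. Assume that $\max_{\bO}(u-w)\ge\delta$; the other case is symmetric. Let $(x,y)$ maximize $u(x)-w(y)-|x-y|^2/(2\kappa)$ over $\bO\times\RR^n$, and put $p=(x-y)/\kappa$. Then $|p|\le L$ and $u(x)-w(y)\ge\delta$. By \eqref{eq:CI} there are $X\le Y$ with $(p,X)\in\overline J^{2,+}u(x)$ and $RH(u,y,p,Y)\le w(y)$. For small $\kappa$,
\[
RH(u,x,p,X)-u(x)\le L^2\kappa-\delta<0,\qquad Su(x)-u(x)\le L^2\kappa-\delta/2<0 .
\]
So $f_1,f_2<0$ at $(u,x,p,X)$, and $g_1,g_2>0$ there if $x\in\pO$. These functions are continuous near that point. Hence $u$ is not a zero of the first segment. For the second segment, use $Su$ as a test function at a nonzero extremum of $u-Su$.

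By (p2) and \eqref{eq:LS},
\[
\deg'((F,G),\cO,0)=\deg_{L.S.}(Id-S,\cO,0)=\deg_{L.S.}(Id-T_H,\cO,0)=\deg((F,G),\cO,0).
\]
If $f$ and $g$ are continuous, so are all the families used. This proves Theorem \ref{thm:main}. Corollary \ref{cor:basic} follows from (p1) and \eqref{eq:LS}.\qed

\section{Proof of Theorem \ref{thm:classical}}\label{sec:thm2}

We begin with linear pairs.

\begin{lemma}\label{lem:lin}
Let $L=(A,B)$ be a linear uniformly elliptic and oblique pair, with coefficients in $C^\alpha(\bO)$ and $C^{1,\alpha}(\pO)$ respectively. Let $y\in\mathcal Y$. Then every zero of $L-y$ is a solution in $C^{2,\alpha}(\bO)$. If $L$ is invertible and $L^{-1}y\in\cO$, then $\deg(L-y,\cO,0)=(-1)^{m(L)}$.
\end{lemma}

\begin{proof}
There is a smooth $\omega>0$ with $B\omega>0$, namely the exponential of a large multiple of a defining function of $\Omega$. Take $M>0$ with $(A-M)\omega<0$, and let $L'=(A-M,B)$. Testing with multiples of $\omega$ shows that $\|v\|\le C\sup|y'|$ for every zero $v$ of $L'-y'$ with continuous $y'$. So $L':C^{2,\alpha}\to\mathcal Y$ is invertible by the Schauder theory \cite[Section 6.7]{GT}.

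By the $W^{2,q}$ estimate \cite[Theorem 15.2]{ADN}, $Th=(L')^{-1}(-Mh,0)$ extends to a bounded operator from $C(\bO)$ to $C^1(\bO)$. Approximating $h\in C(\bO)$ by smooth functions and using the bound above, we see that the only possible zero of $L'+(Mh,0)-y$ is $Th+(L')^{-1}y$. Thus a zero $v$ of $L-y$ satisfies $v=Tv+(L')^{-1}y$. It lies in $C^1$, and hence in $C^{2,\alpha}$.

Let $L$ be invertible. By (p1) and (p2) we may take $y=0$ and let $\cO$ be the unit ball. Choose finite rank operators $J_k:C(\bO)\to C^\infty(\bO)$ with $\|J_kv-v\|\to0$ for each $v$. Put $J_{k,s}=(1-s)Id+sJ_k$. Since $T$ is compact, for large $k$ none of the maps $TJ_{k,s}$, $0\le s\le1$, has a nonzero fixed point. So the pairs $L'+(MJ_{k,s},0)$ have no nonzero zeros. They join $L$ to $L'\circ(Id-S)$, where $S=TJ_k\in\mathcal C$.

Next join $L'$ to $(A-M-s,B+s)$ with $s$ large, and this pair to $\cL$, by segments. Each pair $L''$ on the path has $\omega$ or the constant $1$ as a strict supersolution. So the zeros of $L''\circ(Id-S)$ are the fixed points of $S$. By Corollary \ref{cor:basic}(b),
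\[
\deg(L,\cO,0)=\deg_{L.S.}(Id-S,\cO,0)=\deg_{L.S.}(Id-T,\cO,0).
\]
The eigenvalues of $T$ in $(1,\infty)$ are the numbers $M/(M-\mu)$, where $\mu\in(0,M)$ is an eigenvalue of $L$, with the same multiplicities. The function $\omega$ excludes eigenvalues $\mu\ge M$. The Leray--Schauder index formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
\underline{Step 1: the extension.} We may assume $\cK\neq\emptyset$. Write $j=(z,p,r)$ and $j_u=(u,Du,D^2u)$. For $u\in\cK$ let $l_u(x,j)=D_jf(x,j_u(x))\cdot(j-j_u(x))$ and
\[
f_u=l_u+\chi\big((j-j_u(x))/\delta\big)\,(f-l_u),
\]
where $\chi\in C_c^\infty$ equals $1$ on the unit ball. Define $g_u$ in the same way. We have $D_j(f_u-l_u)=O(\delta)$, and similarly for $g_u$. So for small $\delta$ the local pairs $\cF^u=(F_u,G_u)$ are elliptic, oblique and Lipschitz in $j$, uniformly in all variables.

On the compact set $\cK$ the $C^0$ and $C^2$ topologies agree. Choose $\rho$ so that $u,u'\in\cK$ and $\|u-u'\|<3\rho$ imply $|j_u-j_{u'}|<\delta/2$. Cover $\cK$ by balls $B_\rho(u_i)\subset C(\bO)$ with $u_i\in\cK$, $1\le i\le i_0$. Take a partition of unity $\lambda_0,\dots,\lambda_{i_0}$ on $C(\bO)$ such that $\lambda_0=0$ on these balls and $\lambda_i=0$ outside $B_{2\rho}(u_i)$ for $i\ge1$. With $u_0=u_1$, put
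\[
\hat\cF_v=\sum_i\lambda_i(v)\,\cF^{u_i},\qquad \hat\cF[u]=\hat\cF_u[u].
\]
This pair is continuous and of type (U). There is an open neighborhood $\cU_0$ of $\cK$ in $C^{2,\alpha}$ with the following property. If $u\in\cU_0$, $\|v-u\|$ is small and $|j-j_u(x)|$ is small, then the functions defining $\hat\cF_v$ and $\cF$ agree at $(x,j)$.

\smallskip
\underline{Step 2: regularity.} We prove a global statement in the spirit of Savin's small perturbation theorem \cite{Sa}.

\emph{Let $u\in\cU_0$, let $y_k\to\cF[u]$ in $\mathcal Y$, and let $u_k$ be zeros of $\hat\cF-y_k$ with $\|u_k-u\|\to0$. Then, for large $k$, $u_k$ is a classical solution of $\cF[u_k]=y_k$, and $u_k\to u$ in $C^{2,\alpha}$.}

The operator $L=\cF'(u)$ is Fredholm of index zero. By the Hahn--Banach theorem there is a bounded finite rank operator $\Pi:C(\bO)\to\mathcal Y$ such that $L+\Pi$ is invertible. The inverse function theorem gives $w_k\to u$ in $C^{2,\alpha}$ with
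\[
\cF[w_k]+\Pi w_k=y_k+\Pi u_k .
\]
It suffices to show that $u_k=w_k$ for large $k$. Suppose that $\tau_k=\|u_k-w_k\|>0$ along a subsequence. Then $h_k=(u_k-w_k)/\tau_k$ is a zero of
\[
h\mapsto\tau_k^{-1}\big(\hat\cF_{u_k}[w_k+\tau_kh]-\hat\cF_{u_k}[w_k]\big)+\Pi h .
\]
These pairs have uniform ellipticity, obliqueness and Lipschitz constants. Together with $L+\Pi$ at $k=\infty$ they form a continuous admissible family. By Theorem \ref{thm:compact}(i), $L+\Pi$ has a zero $h$ with $\|h\|=1$. By Lemma \ref{lem:lin}, $h$ is a classical solution. This contradicts the choice of $\Pi$.

\smallskip
\underline{Step 3: counting.} Since $\cK$ is relatively open, Step 2 gives a bounded open set $\hat\cO\supset\cK$ whose closure contains no other zero of $\hat\cF$. Put $\cU=\cU_0\cap\hat\cO$. By Theorem \ref{thm:compact}(i) and Step 2, for small $y$ the zeros of $\hat\cF-y$ in that closure are exactly the solutions of $\cF[u]=y$ in $\cU$. In particular $\hat\cF-y$ and $\hat\cF$ have the same degree on $\hat\cO$.

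Let $y$ be a regular value. By Step 2 each zero $u$ is isolated in $C(\bO)$, so there are finitely many. The pairs
\[
v\mapsto\tau^{-1}\big(\hat\cF[u+\tau(v-u)]-y\big),\qquad0<\tau\le1,
\]
together with $v\mapsto\cF'(u)(v-u)$ at $\tau=0$, form a continuous admissible family. Their only zero in a small closed ball about $u$ is $u$. Now (p1), (p2) and Lemma \ref{lem:lin} give \eqref{eq:count}.

In the setting of \cite{LLN}, the Schauder estimates show that $\cK=\cO\cap\cF^{-1}(0)$ is compact and relatively open. They also show that $\cF[u]=y$ has the same solutions in $\cO$ and in $\cU$ when $y$ is small in $C^{2,\alpha}\times C^{3,\alpha}$. The degree of \cite{LLN} is computed from a small regular value by the sum in \eqref{eq:count}; see the end of Section 5 there. (The space $E^-$ of \cite{LLN} is to be read as a sum of generalized eigenspaces, as in the index formula from which it comes.)
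\end{proof}

\section{Proof of Theorem \ref{thm:compact}}\label{sec:thm3}

We may assume that $t_k\to t_0$ and that the set $D$ does not depend on $k$. Suppose that the functions, call them $w_k$, are not equicontinuous on $\bO$. Then, along a subsequence, there are $x_k,y_k\to x_0$ with $w_k(x_k)-w_k(y_k)$ bounded away from zero. This is excluded by Lemma \ref{lem:U} or Lemma \ref{lem:H}. So a subsequence converges uniformly on $\bO$ to some $w$. In (i) the limit is a zero, because \eqref{eq:sub} and \eqref{eq:super} are closed conditions.

For (ii), let $w-\phi$ have a strict maximum over $\bO\cap\overline B$ at the center $x_0$ of a ball $B$, with $w(x_0)>-R$. Let $x_k$ maximize
\[
w_k-\phi-\lambda_k\dist(\cdot,\Omega)^3
\]
over $D\cap\overline B$. For fixed $k$ and $\lambda_k\to\infty$, such points accumulate only at maximum points of $w_k-\phi$ over $\bO\cap\overline B$. So we can choose $\lambda_k$ such that $x_k\to x_0$ and $w_k(x_k)\to w(x_0)$.

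Let $y_k$ be a point of $\bO$ nearest to $x_k$. Then $w_k-\phi-\lambda_k|\cdot-y_k|^3$ also has a local maximum at $x_k$. The gradient of this test function at $x_k$ is $D\phi(x_k)+\nu_k$, where $\nu_k=0$ if $x_k\in\bO$ and $\nu_k\in N(y_k)$ otherwise. For large $k$, alternative (a) or (b) in the definition of $\Sigma^+_{\eps_k}$ holds.

If (a) holds infinitely often, then $x_k=y_k$ for these $k$, and in the limit $f^*(\zeta,x_0,D\phi,D^2\phi)\ge0$. Otherwise $x_0\in\pO$, and there are $\zeta_k'\to\zeta$ and $x_k'\to x_0$ with
\[
g_*\big(\zeta_k',x_k',D\phi(x_0)+\nu_k+o(1+|\nu_k|)\big)\le0 .
\]
By (A2) and the closed graph of $N$, the sequence $\nu_k$ is bounded. Let $\nu\in N(x_0)$ be a limit point. By (A1),
\[
g_*(\zeta,x_0,D\phi(x_0))\le g_*(\zeta,x_0,D\phi(x_0)+\nu)\le0 .
\]
This proves \eqref{eq:sub}. The proof of \eqref{eq:super} is symmetric.\qed

\section{Some applications and counterexamples}\label{sec:app}

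\subsection{Multiple solutions}
Let $(F,G)$ be admissible, local and continuous. Call $\underline u\in C^2(\bO)$ a strict subsolution if $F[\underline u]>0$ in $\bO$ and $G[\underline u]<0$ on $\pO$. Strict supersolutions $\overline u$ satisfy the reverse inequalities. Without a comparison principle, Perron's method need not give a continuous solution. The degree does, and it also gives Amann's three solutions theorem \cite{Am}.

\begin{proposition}
If $\underline u<\overline u$ are a strict subsolution and a strict supersolution, then the degree of $(F,G)$ on $\{\underline u<u<\overline u\}$ is $1$. If there are two such pairs with $\underline u_1<\overline u_1<\underline u_2<\overline u_2$, then $(F,G)$ has at least three zeros.
\end{proposition}

\begin{proof}
Passing to $F^s$ with $s$ small, we may assume type (U). Let $u_0=(\underline u+\overline u)/2$. For large $M$, the functions $\underline u$ and $\overline u$ remain strict along the segment from $(F,G)$ to
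\[
u\mapsto(\Delta-M,\ \beta\cdot D+M)(u-u_0).
\]
A zero on the boundary of the order interval would touch one of them, which is impossible. Now decrease $M$ to $1$. The only zero is $u_0$ throughout, so the degree is $1$ by Corollary \ref{cor:basic}(b). For the second claim, apply (p1) to the two small order intervals inside $\{\underline u_1<u<\overline u_2\}$.
\end{proof}

\subsection{Boundary Yamabe problem}
Let $\pO$ be smooth, $n\ge3$, and let $\mathfrak g$ be a Riemannian metric on $\bO$ with Schouten tensor $A_{\mathfrak g}$, outer unit normal $\nu$ and mean curvature $h_{\mathfrak g}$. Let $\Gamma\subsetneq\RR^n$ be an open convex symmetric cone containing the positive cone. Let $\sigma\in C(\overline\Gamma)$ be symmetric, nondecreasing, homogeneous of degree one, positive in $\Gamma$ and zero on $\partial\Gamma$. For the metric $e^{-2u}\mathfrak g$ the problem reads
\[
\sigma(\lambda)=e^{-2u},\ \ \lambda\in\Gamma\quad\text{in }\Omega,\qquad \partial_\nu u-h_{\mathfrak g}+c\,e^{-u}=0\quad\text{on }\pO,
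\]
where $\lambda$ is the vector of eigenvalues of $\nabla^2u+du\otimes du-\frac12|du|^2\mathfrak g+A_{\mathfrak g}$ with respect to $\mathfrak g$. With $\mathbf 1=(1,\dots,1)$, take
\[
f=\sup\{s:\ \lambda-s\mathbf 1\in\Gamma,\ \sigma(\lambda-s\mathbf 1)>e^{-2u}\}.
\]
The lower order terms are quadratic in the gradient, so (H) holds at each $x_0$ for the inner product $\mathfrak g(x_0)$. The deformation $\lambda\mapsto t\lambda+(1-t)(\sum\lambda_i)\mathbf 1$ to the semilinear problem is an admissible family. Thus the degree is defined for either sign of $c$ and without concavity of $\sigma$. It is invariant under this deformation as soon as the viscosity solutions obey a $C^0$ bound. We do not address that bound here.

\subsection{Proof of Proposition \ref{prop:sharp}}
In each case we give a continuous local pair without zeros such that $zf(x,z,0,0)\le0\le zg(x,z,0)$ for $|z|\ge3$. The segment from $\cL$ to this pair satisfies the weakened conditions. Testing with constants shows that all zeros of the segment have $\|u\|\le3$. A degree on $\{\|u\|<4\}$ would thus equal both $1$ and $0$.

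\smallskip
(i) Let $\Omega=\{1<|x|<3\}$ and $s=|x|-2$. Choose $\kappa\in(0,1)$ with $\delta:=(1-\kappa)(m-1)-1>0$, and let
\[
F[u]=\Delta u+(n+1)\kappa^{1-m}\operatorname{sgn}(s)|s|^\delta|Du|^m,\qquad G[u]=\gamma\cdot Du+u-3s .
\]
For $0<s\le1$ put $\phi(s)=s^\kappa+\eps\log s$. Then $|\phi''|\le\phi'/s$ and $\kappa^{1-m}s^\delta(\phi')^m\ge\phi'/s$. Hence $F[\phi(s)]>0$ where $s>0$, and $F[-\phi(-s)]<0$ where $s<0$.

Let $u$ be a zero. The function $u-\phi(s)$ attains its minimum over $\{s>0\}$. By \eqref{eq:super} it does so at a point with $s=1$ and $\kappa+\eps+u-3\ge0$. Letting $\eps\to0$ gives $u\ge1$ where $s>0$. In the same way $u\le-1$ where $s<0$. This contradicts the continuity of $u$.

\smallskip
(ii) Let $\Omega=B_1\subset\RR^3$, let $\lambda_2$ denote the middle eigenvalue, and let
\[
F[u]=\lambda_2(D^2u)-|x_1|u+x_1,\qquad G[u]=(x_1^3,x_2,x_3)\cdot Du+|x_1|u-x_1 .
\]
The cone $\Gamma=\{\lambda_2>0\}$ has all the properties in (H) except convexity. Let $u$ be a zero. At a minimum point of $u-\eps\log x_1$ over $\{x_1>0\}$, either alternative in \eqref{eq:super} gives $u\ge1-\eps$. Hence $u\ge1$ where $x_1>0$. Since $-u(-x)$ is also a zero, $u\le-1$ where $x_1<0$. This is again impossible.

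\smallskip
(iii) Let $\Omega=B_1$, $F[u]=\Delta u$ and $G[u]=|x_1|u-x_1$. Let $u$ be a zero and let $y\in\pO$ with $y_1>0$. The function $\omega=|x-y|^2+2(1-|x|^2)$ is strictly superharmonic, vanishes at $y$, and is positive elsewhere in $\bO$. As $M\to\infty$, the minimum points of $u+M\omega$ tend to $y$, and \eqref{eq:super} forces $g\ge0$ there. So $u(y)\ge1$. Likewise $u(y)\le-1$ if $y_1<0$, and $u$ cannot be continuous.\qed

\appendix
\section{Some known facts on normal cones and viscosity solutions}

Suppose that $\Omega=\{x_n>\varphi(x')\}$ locally, with $\varphi$ Lipschitz. Let $\partial\varphi(x')$ be the convex hull of the limits of $D\varphi$ along sequences tending to $x'$. Then
\[
N(x)=\{\lambda(q,-1):\ \lambda\ge0,\ q\in\partial\varphi(x')\}.
\]
We use the following facts from \cite[Chapter 2]{Cl}. The cone $N(x)$ is closed, convex and independent of the chart, and $N$ has closed graph. If $y\in\bO$ is nearest to $x\notin\bO$, then $x-y\in N(y)$. More generally, $D\phi(y)\in N(y)$ if a $C^1$ function $\phi$ has a local maximum over $\bO$ at $y\in\pO$. Also $\varphi(x')-\varphi(0)\le\max_{q\in\partial\varphi(0)}q\cdot x'+o(|x'|)$. A field $\beta$ as in Section \ref{sec:main} is obtained by patching the vectors $-e_n$ of finitely many charts.

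The Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} reads as follows. Let $u$ and $-w$ be upper semicontinuous on locally compact subsets of $\RR^n$. Suppose that $u(x)-w(y)-\Phi(x,y)$ has a local maximum at a point near which $\Phi$ is $C^2$, and let $\mathcal A=D^2\Phi$ there. Then for each $\kappa>0$ there are $X,Y$ with $(D_x\Phi,X)\in\overline J^{2,+}u(x)$, $(-D_y\Phi,Y)\in\overline J^{2,-}w(y)$ and
\begin{equation}\label{eq:CI}
-(\kappa^{-1}+|\mathcal A|)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mathcal A+\kappa\mathcal A^2 .
\end{equation}
Conditions \eqref{eq:sub} and \eqref{eq:super} are closed, so they hold on these closed semijets.

\begin{lemma}\label{lem:Rn}
Let $H(x,p,r)$ be bounded, $L$-Lipschitz and nondecreasing in $r$. Then $w=H(x,Dw,D^2w)$ has a unique bounded viscosity solution $w_H$ in $\RR^n$. It is $L$-Lipschitz and $|w_H|\le\sup|H|$. Moreover $|w_H-w_{H'}|\le\sup|H-H'|$.
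\end{lemma}

\begin{proof}
Let $w$ be a bounded subsolution for $H$ and $w'$ a bounded supersolution for $H'$. At a maximum point of $w(x)-w'(y)-|x-y|^2/(2\kappa)-\kappa\sqrt{1+|x|^2}$, \eqref{eq:CI} gives
\[
w(x)-w'(y)\le\sup(H-H')+L|x-y|+CL\kappa .
\]
So the maximum is at most $\sup(H-H')+C'\kappa$. Letting $\kappa\to0$ gives $w-w'\le\sup(H-H')$. Existence follows by Perron's method \cite[Section 4]{CIL} with constant barriers. Comparison with translates gives the Lipschitz bound.
\end{proof}

\begin{lemma}\label{lem:IS}
Let $U$ be a domain, $E\subset U$ compact, and $\cM^-$ a minimal Pucci operator. There is a ball $B\subset U$ such that for each $\eta>0$ there are $c,\gamma_0>0$ with the following property. Let $V\ge0$ be continuous in $U$, and let $\cM^-(D^2V)\le0$ in the viscosity sense for test functions with gradient of length at least $\gamma_0$. If $V\ge\eta$ on half of $B$, then $V\ge c$ on $E$.
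\end{lemma}

\begin{proof}
By \cite[Theorem 5.1]{IS} there are $\eps_0,\eps_1,C>0$ such that, if $V$ is as above in $B_2$ with $\gamma_0\le\eps_0$ and $\inf_{B_1}V\le1$, then $|\{V>s\}\cap B_1|\le Cs^{-\eps_1}$ for all $s>0$. Apply this to $V/c$, with $c$ small and $\gamma_0\le c\,\eps_0$. It shows that $V\ge\eta$ on half of $B_1$ implies $V\ge c$ on $B_1$. Now rescale and repeat along a finite chain of small equal balls which starts with $B$ and covers $E$. The chain is chosen so that the doubled balls lie in $U$ and consecutive balls overlap in at least half of their measure.
\end{proof}

\end{document}
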